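\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\SSS}{\mathbb S}
\newcommand{\SG}{\mathbf{SG}}
\newcommand{\Sw}{\mathcal S}
\newcommand{\Sm}{\mathcal C^\infty}
\newcommand{\cF}{\mathcal F}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

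\title[The exact wave front set of oscillatory integrals]{The exact global wave front set\\ of tempered oscillatory integrals\\ with arbitrary $\SG$-phase functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider oscillatory integrals $I_\varphi(a)$ whose phase function is an arbitrary real $\SG$-symbol, with no homogeneity, ellipticity or non-degeneracy assumption. We characterize the phases for which these integrals define tempered distributions, and for each of them we determine the smallest set containing the global wave front set of every $I_\varphi(a)$. This set is the wave front set for a generic amplitude of any given order. Both answers are expressed through a topological min-max value of the complexified Taylor polynomials of $\varphi$. We deduce that exact stationary points always produce singularities, while points where the gradient exceeds the cube root of the size of the phase by a positive power never do. The exponent $1/3$ is optimal. As an application, we obtain the converse of the principle of non-stationary phase for all smooth real phases.
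\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Many distributions arising from partial differential equations are given by integrals
\begin{equation}\label{eq:osc}
[I_\varphi(a)](x)=\int_{\RR^s}e^{i\varphi(x,\xi)}a(x,\xi)\,\dd\xi,\qquad x\in\RR^d,
\end{equation}
and one would like to read their singularities off the phase function $\varphi$. For tempered distributions, lack of smoothness and lack of decay are recorded together by the global wave front set, a closed subset of the boundary of the compactified phase space $\BB^d\times\BB^d$, see R.~Melrose \cite{mel} and S.~Coriasco and L.~Maniccia \cite{coma}.

For homogeneous phases, L.~H\"ormander \cite{ho} bounded the classical wave front set of \eqref{eq:osc} in terms of the stationary points of $\varphi$. J.~Zahn \cite{zahn} extended this bound to inhomogeneous phases. The global result is due to S.~Coriasco and R.~Schulz \cite{cs}. They call a real symbol $\varphi\in\SG^{n,\nu}$, $n,\nu>0$, \emph{admissible} if
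\begin{equation}\label{eq:adm}
\jap x|\nabla_x\varphi|+\jap\xi|\nabla_\xi\varphi|\gtrsim\omega:=\jap x^n\jap\xi^\nu
\end{equation}
outside a compact set. They prove that $I_\varphi(a)$ is then a tempered distribution for every $\SG$-symbol $a$, and that
\begin{equation}\label{eq:cs}
\WF(I_\varphi(a))\subset\SP_\varphi ,
\end{equation}
see \cite[Theorems 2.7 and 3.4]{cs}. The set of stationary phase $\SP_\varphi$ takes into account all the points at infinity where $\jap\xi|\nabla_\xi\varphi|\gtrsim\omega$ fails. For non-degenerate classical phases of order $(1,1)$, it is a Lagrangian submanifold at infinity \cite{cs2}, and a principal symbol calculus is available \cite{cds}. For general phases, \eqref{eq:adm} is not necessary for the existence of $I_\varphi(a)$, and $\SP_\varphi$ may contain points which are singular for no amplitude at all.

Here we settle both matters for every real $\varphi\in\SG^{n,\nu}$. With each $(x,\xi,p)$ we associate numbers $\kappa_N(x,\xi,p)\ge0$, computed from the Taylor polynomial of degree $N$ of $\varphi-p\cdot x$. They measure how large the imaginary part of this polynomial can be made by deforming a small real ball into the complex domain. Let $\Sigma_\varphi$ be the set of points at infinity near which they fail to grow faster than logarithmically, in the sense of Definition \ref{def:sigma}. Our results can be summarized as follows.
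\begin{enumerate}
\item A growth condition on $\kappa_N(x,\xi,0)$ is necessary and sufficient for $I_\varphi$ to extend continuously to all $\SG$-amplitudes (Theorem \ref{thm:exist}).
\item Whenever it does, $\WF(I_\varphi(a))\subset\Sigma_\varphi$ for every $a$, and
\[
\WF(I_\varphi(a))=\Sigma_\varphi
\]
for all $a$ outside a meagre subset of $\SG^{m,\mu}$, for any order $(m,\mu)$ (Theorem \ref{thm:main}).
\item Let $\Lambda^\rho_\varphi$ be the set of limits of $(x,p)$ along sequences going to infinity with
$\jap x|\nabla_x\varphi-p|+\jap\xi|\nabla_\xi\varphi|\le\omega^{\rho+o(1)}$. Then
\[
\Lambda^0_\varphi\subset\Sigma_\varphi\subset\Lambda^{1/3}_\varphi ,
\]
and $\Lambda^{1/3}_\varphi\subset\SP_\varphi$ for admissible $\varphi$ (Theorem \ref{thm:geom}). Both exponents are optimal, and between them the size of the gradient does not decide whether a singularity occurs (Proposition \ref{prop:sharp}).
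\end{enumerate}

The difficult part is the lower bound, since contributions of degenerate or nearby stationary points can cancel. This is an issue already for $\int e^{i\lambda f}b\,\dd\theta$ with a fixed function $f$ having a critical point. For real analytic $f$, the existence of an amplitude $b$ for which this integral is not rapidly decreasing was conjectured by V.~Palamodov and proved by A.~Jeddi \cite{jed}, building on the work of B.~Malgrange \cite{mal}. We refer to D.~Barlet \cite{bar} for an account and for refinements. For smooth $f$, sufficient conditions were given by H.~Soga \cite{soga}. We need estimates which are uniform over bounded families of smooth phases. As a by-product, we obtain Jeddi's statement for all smooth $f$, with an exponent depending only on the dimension (Corollary \ref{cor:pal}).

Several ideas in the proof come from elsewhere. Detecting a contour by its intersection with a dual one belongs to the saddle point method in several variables, see F.~Pham \cite{pham}, and E.~Witten \cite{wit} for the role of real critical points. The min-max value is of the kind used by C.~Viterbo \cite{vit} for generating functions. The differential form by which we turn a dual contour into an amplitude is a variant of the weighted kernels of B.~Berndtsson and M.~Andersson \cite{ba}.

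Section \ref{sec:prel} contains the notation and a topological lemma. In Section \ref{sec:local} we prove upper and lower estimates for integrals over a ball. Section \ref{sec:exist} deals with the existence of $I_\varphi(a)$, and Section \ref{sec:sing} with its singularities. Examples and applications are collected in Section \ref{sec:app}.

\section{Preliminary notions and results}\label{sec:prel}

\subsection{Symbols and global wave front set}
We write $\jap x=(1+|x|^2)^{1/2}$. The Fr\'echet space $\SG^{m,\mu}$ consists of the $a\in\Sm(\RR^d\times\RR^s)$ for which all the seminorms
\[
\|a\|_{m,\mu,k}=\max_{|\alpha|+|\beta|\le k}\ \sup_{x,\xi}\ \jap x^{|\alpha|-m}\jap\xi^{|\beta|-\mu}|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|
\]
are finite, and $\SG$ is the union of these spaces. Every $a\in\SG^{m,\mu}$ is a limit of Schwartz functions in the topology of $\SG^{m+1,\mu+1}$, see \cite[Proposition 2.3]{cs}.

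The map $x\mapsto x/\jap x$ identifies $\RR^d$ with the interior of the closed unit ball $\BB^d$. We write $x\infty\in\SSS^{d-1}=\partial\BB^d$ for the direction of $x\ne0$. For $|u|\le1/2$, the ratio $\jap{x+\jap xu}/\jap x$ lies in $[1/2,3/2]$, and the distance in $\BB^d$ between $x$ and $x+\jap xu$ is at most $2|u|$.

A \emph{cut-off at} $y\in\BB^d$ is a smooth function on $\RR^d$, homogeneous of degree $0$ for large $|x|$, which equals $1$ near $y$. Its cone support is the closure of its support in $\BB^d$. We use the following standard description of the global wave front set of $u\in\Sw'(\RR^d)$, see \cite{mel,coma,cs}. A point $(y,q)\in\partial(\BB^d\times\BB^d)$ lies outside $\WF(u)$ if and only if
\begin{equation}\label{eq:wf}
\psi\,\cF(\chi u)\in\Sw(\RR^d)
\end{equation}
for some cut-offs $\chi$ at $y$ and $\psi$ at $q$. In that case, \eqref{eq:wf} holds for all cut-offs whose cone supports lie in sufficiently small neighbourhoods of $y$ and $q$.

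\subsection{Semialgebraic chains and a min-max value}
Let $\ell\ge1$, let $B$ be the closed unit ball of $\CC^\ell$, and let $D=B\cap\RR^\ell$, with its usual orientation and with boundary sphere $\partial D$. The products $z\cdot w=\sum z_jw_j$ and $z^2=z\cdot z$ are bilinear. We fix $\chi_0\in\Sm_c(\RR^\ell)$, supported in the interior of $D$, with $0\le\chi_0\le1$ and $\chi_0=1$ on $\frac12D$. Homology is taken with real coefficients.

A \emph{chain} is a real linear combination $\sum c_j\sigma_j$ of oriented $k$-simplices of a semialgebraic triangulation of a compact semialgebraic set. Its \emph{mass} is $\sum|c_j|\,\mathrm{vol}_k(\sigma_j)$. We need three facts.
\begin{itemize}
\item Compact semialgebraic sets can be triangulated compatibly with finitely many semialgebraic subsets \cite[Theorem 9.2.1]{bcr}. Chains have finite mass, and Stokes' formula holds on them for smooth forms \cite[Section 3]{hltv}.
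\item (Hardt's theorem, \cite[Theorem 9.3.2]{bcr}.) Given a semialgebraic family of sets and finitely many semialgebraic subfamilies, the parameter space splits into finitely many semialgebraic pieces, over each of which the family and the subfamilies are simultaneously trivialized by a semialgebraic homeomorphism.
\item In a semialgebraic family of subsets of $B$ of dimension at most $k$, the $k$-dimensional volume is bounded. This follows from the Cauchy--Crofton formula, see \cite[Chapter 5]{yc}.
\end{itemize}

\begin{definition}
For a real polynomial $h$ on $\CC^\ell=\RR^{2\ell}$, let $\{h\ge L\}$ and $\{h\le L\}$ denote the corresponding subsets of $B$, and set
\[
\kappa(h)=\sup\Big\{L\le\min_{\partial D}h\ :\ [D]=0\text{ in }H_\ell(B,\{h\ge L\})\Big\}.
\]
\end{definition}

Thus $\kappa(h)$ is the supremum of $\min_\Gamma h$ over all contours $\Gamma$ in $B$ with the same boundary as $D$. If the condition in braces holds for $L$, it holds for all smaller values. It follows that
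\begin{equation}\label{eq:lip}
\min_Dh\le\kappa(h)\le\min_{\partial D}h,\qquad|\kappa(h)-\kappa(h')|\le\max_B|h-h'|.
\end{equation}

The set $B\setminus\partial D$ is convex, and $\partial B\setminus\partial D$ retracts by deformation onto $i\,\partial D$. So $z\mapsto\im z$ induces an isomorphism
\[
\deg\colon H_\ell(B\setminus\partial D,\partial B\setminus\partial D)\longrightarrow H_\ell(\RR^\ell,\RR^\ell\setminus\{0\})=\RR .
\]
Up to sign, $\deg K$ is the intersection number of $K$ with $D$.

\begin{lemma}\label{lem:dual}
For every $N$ there is $C=C(\ell,N)$ with the following property. Let $h$ have degree at most $N$, and let $L<\min_{\partial D}h$.
\begin{enumerate}
\item If $L<\kappa(h)$, there is an $\ell$-chain $\Gamma$ in $\{h\ge L\}$, of mass at most $C$, with $\partial\Gamma=\partial D$.
\item If $L>\kappa(h)$, there is an $\ell$-chain $K$ in $\{h\le L\}$, with $\partial K$ in $\partial B$ and $\deg K=1$, such that $K$ and $\partial K$ have mass at most $C$.
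\end{enumerate}
\end{lemma}

\begin{proof}
We first disregard the masses. Put $A=\{h\ge L\}$, and triangulate $B$ compatibly with $A$, $\{h\le L\}$, $\partial B$, $D$ and $\partial D$. If $[D]=0$ in $H_\ell(B,A)$, then $\partial D$ bounds a simplicial chain $\Gamma$ in $A$. If $[D]\ne0$, the restriction $H^\ell(B,A)\to H^\ell(B,\partial D)$ is not zero, since the coefficients form a field. Poincar\'e--Lefschetz duality identifies it with the map
\[
H_\ell(B\setminus A,\partial B\setminus A)\longrightarrow H_\ell(B\setminus\partial D,\partial B\setminus\partial D)
\]
induced by inclusion. As $B\setminus A\subset\{h\le L\}\subset B\setminus\partial D$, the group $H_\ell(\{h\le L\},\{h\le L\}\cap\partial B)$ contains a class of degree $1$. We represent it by a simplicial chain $K$.

Now apply Hardt's theorem to $B$ and the five subsets above, with $L$ and the coefficients of $h$ as parameters. In each of the finitely many pieces choose one parameter value, construct $\Gamma$ or $K$ for it, and transport the chain by the trivialization. The vanishing of $[D]$ is preserved. The cycle $\partial D$ and the degree change at most by a sign, which we correct. The coefficients of the chain stay fixed, while each simplex and each of its faces moves in a semialgebraic family of subsets of $B$. Hence the masses are bounded.
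\end{proof}

If $f$ is entire, the form $f\,\dd z=f\,\dd z_1\wedge\dots\wedge\dd z_\ell$ is closed, hence exact. In case (1) we therefore have
\begin{equation}\label{eq:cauchy}
\Big|\int_Df\,\dd z\Big|=\Big|\int_\Gamma f\,\dd z\Big|\le C'\max_{\{h\ge L\}}|f|,\qquad C'=C'(\ell,N).
\end{equation}

\section{Local oscillatory integrals and contour deformations}\label{sec:local}

\subsection{The damping of a smooth phase}
In this section we fix constants $C_\alpha$ and consider all pairs $(F,\lambda)$, where $\lambda\ge3$ and $F$ is a real smooth function on $\frac12D$ with
\begin{equation}\label{eq:class}
|\partial^\alpha F|\le C_\alpha\lambda,\qquad|\alpha|\ge1 .
\end{equation}
Constants may depend on $\ell$, on the $C_\alpha$ and on the other parameters in each statement. Unless stated otherwise, they do not depend on $(F,\lambda)$.

\begin{definition}\label{def:damp}
For an integer $N\ge1$ set $r=\frac18\lambda^{-1/N}$, $\gamma=(\log\lambda)^2$ and
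\[
P(z)=\sum_{1\le|\alpha|\le N}\frac{\partial^\alpha F(0)}{\alpha!}(rz)^\alpha,\qquad\Phi(z)=P(z)+i\gamma z^2 .
\]
The \emph{damping} of order $N$ of $(F,\lambda)$ is $\kappa_N=\kappa_N(F,\lambda):=\kappa(\im\Phi)$.
\end{definition}

On $D$ we have $\im\Phi(\theta)=\gamma|\theta|^2$, so $0\le\kappa_N\le\gamma$. Note also that $1\le\gamma\le\lambda$, and that $e^{-c\gamma}$ decays faster than any power of $\lambda$ when $c>0$.

\begin{theorem}\label{thm:local}
Let $N\ge1$.
\begin{enumerate}
\item For every $M$ there are $k$ and $C$ such that, for all $b\in\Sm(rD)$,
\[
\Big|\int_De^{iF(rz)-\gamma z^2}\chi_0(z)\,b(rz)\,\dd z\Big|\le C\,(e^{-\kappa_N}+\lambda^{-M})\,\|b\|_{C^k(rD)} .
\]
\item There are $\lambda_0$ and constants $A_k$ with the following property. If $\lambda\ge\lambda_0$ and $\kappa_N\le\gamma/10$, some $b\in\Sm_c(\RR^\ell)$ supported in $rD$ satisfies
\[
\Big|\int e^{iF}b\,\dd\theta\Big|\ge1,\qquad\|b\|_{C^k}\le A_k\,e^{\kappa_N}\lambda^{\ell+(\ell+2k)/N}\quad\text{for all }k\ge0 .
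\]
\end{enumerate}
\end{theorem}

What matters in (2) is that, for each $k$, the exponent of $\lambda$ tends to the same number $\ell$ as $N\to\infty$. The main step is the construction of an amplitude for the polynomial $P$.

\begin{lemma}\label{lem:amp}
If $\lambda$ is large and $\kappa_N\le\gamma/10$, there is $a_0\in\Sm(D)$ with
\[
\Big|\int_De^{iP}\chi_0a_0\,\dd\theta\Big|\ge1,\qquad\|a_0\|_{C^k(D)}\le A_k\,e^{\kappa_N}\lambda^\ell\gamma^k\quad\text{for all }k\ge0 .
\]
\end{lemma}

\begin{proof}
Put $h=\im\Phi$ and $L=\kappa_N+1$. For large $\lambda$ we have $L\le\gamma/8$. Let $K$ be given by Lemma \ref{lem:dual}(2). For $\theta\in D$ and $z\in B$ set
\[
w=\theta-z,\qquad G(\theta,z)=\int_0^1(\nabla\Phi)(z+\tau w)\,\dd\tau .
\]
Then $w\cdot G=\Phi(\theta)-\Phi(z)$, and $G$ is a polynomial map of bounded degree with coefficients $O(\lambda)$. On $\CC^\ell_w\times\CC^\ell_\zeta$ consider the closed form
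\[
\Omega=e^{iw\cdot\zeta}\,\dd w_1\wedge\dots\wedge\dd w_\ell\wedge\dd\zeta_1\wedge\dots\wedge\dd\zeta_\ell .
\]
We pull it back by the map $(\sigma,t,\theta,z)\mapsto(w,\zeta)$, with $\zeta=\sigma G+it\bar w$, $0\le\sigma\le1$, $t\ge\gamma$. The exponential factor becomes
\begin{equation}\label{eq:expo}
e^{iw\cdot\zeta}=e^{i\sigma(\Phi(\theta)-\Phi(z))-t|w|^2}.
\end{equation}
Let $J(\sigma,t)$ be the integral of the pull-back over $D\times K$, with $\sigma$ and $t$ fixed. We evaluate $J(1,\gamma)$ by moving from $(1,\gamma)$ to $(1,T)$, then to $(0,T)$, and letting $T\to\infty$.

\emph{Step 1: the boundary.} On $\partial(D\times K)$ we have $|\theta|=1$ or $|z|=1$, so $|\theta|+|w|\ge1$. Consequently
\begin{equation}\label{eq:bdry}
\gamma|\theta|^2+\tfrac t2|w|^2\ge\tfrac\gamma4\quad(t\ge\gamma),\qquad|w|\ge c/\lambda .
\end{equation}
To see the second inequality we may assume $|w|\le1/4$. Then $|\theta|\ge3/4$, and so
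\[
C\lambda|w|\ge h(\theta)-h(z)\ge\tfrac9{16}\gamma-\tfrac18\gamma\ge\tfrac14 .
\]

\emph{Step 2: varying $t$.} By Stokes' formula, $J(1,T)-J(1,\gamma)$ is, up to sign, the integral of the pull-back over $[\gamma,T]\times\partial(D\times K)$, with $\sigma=1$. Only the terms containing $\dd t$ contribute. Their coefficients are $O((\lambda+t)^{\ell-1})$ times the factor \eqref{eq:expo}, whose modulus is at most $e^{L-\gamma|\theta|^2-t|w|^2}$. The mass of $\partial(D\times K)$ is bounded. By \eqref{eq:bdry},
\[
|J(1,T)-J(1,\gamma)|\le Ce^{L-\gamma/4}\int_0^\infty(\lambda+t)^{\ell-1}e^{-c^2t/(2\lambda^2)}\,\dd t\le C\lambda^{2\ell}e^{-\gamma/8},
\]
uniformly in $T$.

\emph{Step 3: the limit $T\to\infty$.} In this step $F$, $\lambda$ and $K$ are fixed. Stokes' formula in $\sigma$, together with \eqref{eq:expo} and \eqref{eq:bdry}, gives
\[
J(1,T)-J(0,T)=O\big(T^\ell e^{-c^2T/\lambda^2}\big)\longrightarrow0 .
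\]
Next, $J(0,T)$ is the integral over $D\times K$ of the pull-back by $w$ of the form
\[
(iT)^\ell e^{-T|w|^2}\dd w_1\wedge\dots\wedge\dd w_\ell\wedge\dd\bar w_1\wedge\dots\wedge\dd\bar w_\ell
\]
on $\CC^\ell$. This form has total integral $\pm(2\pi)^\ell$, and it is exponentially small outside any neighbourhood of $0$. Since $w\ne0$ on $\partial(D\times K)$, it follows that $J(0,T)$ tends to $\pm(2\pi)^\ell$ times the class $w_*[D\times K]\in H_{2\ell}(\CC^\ell,\CC^\ell\setminus\{0\})=\RR$.

To compute this class, use the homotopy $\theta-\tau\re z-i\im z$, $0\le\tau\le1$. A zero on $\partial(D\times K)$ would force $z\in\partial D$, whereas $K$ does not meet $\partial D$. At $\tau=0$ we have the product map $(\theta,-\im z)$, so the class is $\pm\deg K=\pm1$. Combining this with Step 2, we obtain
\begin{equation}\label{eq:J}
|J(1,\gamma)|\ge(2\pi)^\ell-C\lambda^{2\ell}e^{-\gamma/8}.
\end{equation}

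\emph{Step 4: the amplitude.} Integrating first over $K$, we write $J(1,\gamma)=\int_De^{iP}a_0\,\dd\theta$, with
\[
a_0(\theta)=e^{-\gamma|\theta|^2}\int_Ke^{-i\Phi(z)-\gamma|\theta-z|^2}\,\Delta(\theta,z).
\]
Here $\Delta$ is an $\ell$-form in $z,\bar z$. Its coefficients are polynomials in $(\theta,z)$ of bounded degree, with coefficients $O(\lambda^\ell)$. Since $|e^{-i\Phi}|\le e^L$ on $K$, and $K$ has bounded mass,
\[
|\partial^\alpha a_0(\theta)|\le A_{|\alpha|}\,e^{\kappa_N}\lambda^\ell\gamma^{|\alpha|}e^{-\gamma|\theta|^2},\qquad\theta\in D.
\]
In particular, inserting $\chi_0$ changes the integral by $O(\lambda^\ell e^{-\gamma/8})$. The claim now follows from \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $R(z)=F(rz)-F(0)-P(z)$ for $z\in D$. Since $\lambda r^N\le1$, Taylor's formula gives
\begin{equation}\label{eq:rem}
|\partial^\alpha R|\le C\lambda r^{\max(N+1,|\alpha|)}\le Cr^{\max(1,|\alpha|-N)}\le Cr^{|\alpha|/(N+1)}.
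\end{equation}

(1) Removing $\chi_0$ changes the integral by at most $Ce^{-\gamma/4}\sup|b|$. By \eqref{eq:rem}, the derivatives of order $j\le k$ of $e^{iR(z)}b(rz)$ are bounded by $Cr^{j/(N+1)}\|b\|_{C^k(rD)}$. Let $Q$ be the Taylor polynomial of degree $k-1$ of this function at $0$. Then $\max_B|Q|\le C\|b\|_{C^k(rD)}$. If $k\ge MN(N+1)$, replacing the function by $Q$ causes an error of at most $C\lambda^{-M}\|b\|_{C^k(rD)}$. Finally, \eqref{eq:cauchy} with $L=\kappa_N-1$ gives
\[
\Big|\int_De^{i\Phi}Q\,\dd z\Big|\le Ce^{-\kappa_N}\max_B|Q| .
\]

(2) With $a_0$ from Lemma \ref{lem:amp}, define $b(r\theta)=r^{-\ell}e^{-iR(\theta)}\chi_0(\theta)a_0(\theta)$. Then $|\int e^{iF}b\,\dd\theta|\ge1$. By \eqref{eq:rem}, $\|b\|_{C^k}\le Ce^{\kappa_N}\lambda^\ell r^{-\ell-k}\gamma^k$, and $\gamma\le C\lambda^{1/N}$.
\end{proof}

We shall use the second part in the following form.

\begin{corollary}\label{cor:conv}
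Let $M,\eps,C>0$, $k\ge0$ and $N\ge\ell+2k$. If $\lambda$ is large enough, and
\[
\Big|\int e^{iF}b\,\dd\theta\Big|\le C\lambda^{-M-\ell-2}\|b\|_{C^k}\quad\text{for all }b\in\Sm_c(\eps D),
\]
then $\kappa_N\ge M\log\lambda$.
\end{corollary}

\begin{proof}
Otherwise Theorem \ref{thm:local}(2) applies for large $\lambda$ and yields $1\le CA_k\lambda^{-1}$.
\end{proof}

\subsection{Damping and the size of the gradient}
At a real critical point, however degenerate, the damping vanishes.

\begin{lemma}\label{lem:crit}
$\kappa_N\le r\,|\nabla F(0)|$.
\end{lemma}

\begin{proof}
By \eqref{eq:lip}, it suffices to prove that $\kappa(\im\Phi)=0$ when the linear part of $P$ is removed. Suppose instead that $0<L<\kappa(\im\Phi)$. By \eqref{eq:cauchy}, $\int_De^{i\tau\Phi}\dd z=O(e^{-\tau L})$ as $\tau\to+\infty$. On the other hand, $P$ is real and vanishes to second order at $0$, so dominated convergence gives
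\[
\tau^{\ell/2}\int_De^{i\tau\Phi}\dd z=\int_{\sqrt\tau D}e^{i\tau P(u/\sqrt\tau)-\gamma u^2}\dd u\longrightarrow\int_{\RR^\ell}e^{\frac i2P''(0)u\cdot u-\gamma u^2}\dd u .
\]
This Gaussian integral is not zero, a contradiction.
\end{proof}

In the opposite direction, the usual integration by parts along $\nabla F$ requires the gradient to be larger than $\lambda^{1/2}$. One does better by working at the scale $\lambda^{-1/3}$, which is familiar from cubic oscillatory integrals, cf.\ \cite{gre}.

\begin{lemma}\label{lem:third}
Let $c,\delta>0$, $0<\eps\le1/4$, and assume $|\nabla F|\ge c\lambda^{1/3+\delta}$ on $2\eps D$. Then, for every $k$,
\[
\Big|\int e^{iF}b\,\dd\theta\Big|\le C\lambda^{-k\delta}\|b\|_{C^k},\qquad b\in\Sm_c(\eps D).
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is large. By a rescaled periodic partition of unity, split $b$ into $O(\lambda^{\ell/3})$ pieces supported in balls of radius $\lambda^{-1/3}$. For a ball with centre $\theta_0$ put $\theta=\theta_0+\lambda^{-1/3}u$. The Jacobian compensates for the number of pieces. By \eqref{eq:class}, $F=Q(u)+R(u)$, where $Q$ is a real quadratic polynomial and $R$ is bounded with all derivatives for $|u|\le2\sqrt\ell$. We absorb $e^{iR}$ into the amplitude, which is supported in $|u|\le1$.

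After a rotation, $\partial_jQ=q_ju_j+c_j$ for all $j$. Therefore
\[
\sum_j\min_{|u_j|\le2}|q_ju_j+c_j|^2=\min_{[-2,2]^\ell}|\nabla Q|^2\gtrsim\lambda^{2\delta}.
\]
So there is one $j$ with $|\partial_jQ|\gtrsim\lambda^\delta$ for $|u_j|\le2$. As this affine function has no zero in $[-2,2]$, it satisfies $|q_j|\le|\partial_jQ|$ for $|u_j|\le1$. Hence all derivatives of $1/\partial_jQ$ are $O(\lambda^{-\delta})$ there, and $k$ integrations by parts in $u_j$ prove the claim.
\end{proof}

\section{Tempered distributions associated\\ with general phase functions}\label{sec:exist}

\subsection{Local phases}
From now on $\varphi\in\SG^{n,\nu}$ is real-valued. We take $n,\nu>0$, which is no restriction, since the orders can be increased. Let $\ell=d+s$. For $X=(x,\xi)$ and $\theta=(u,v)$ in $\RR^d\times\RR^s$, and for $p\in\RR^d$, put
\begin{gather*}
X_\theta=(x+\jap xu,\ \xi+\jap\xi v),\qquad F_{X,p}(\theta)=\varphi(X_\theta)-p\cdot(x+\jap xu),\\
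\omega(X)=\jap x^n\jap\xi^\nu,\qquad\lambda(X,p)=3\,\omega(X)\jap x\jap p .
\end{gather*}
The pairs $(F_{X,p},\lambda(X,p))$ satisfy \eqref{eq:class} with fixed constants. We denote their damping by $\kappa_N(X,p)$, a continuous function by \eqref{eq:lip}. The numbers $r$ and $\gamma$ of Definition \ref{def:damp} now depend on $(X,p)$. We also set
\[
\eta(X,p)=|\nabla F_{X,p}(0)|=\big(\jap x^2|\nabla_x\varphi-p|^2+\jap\xi^2|\nabla_\xi\varphi|^2\big)^{1/2}.
\]
For $|\theta|\le1/2$, the quantities $|\nabla F_{X,p}(\theta)|$ and $\eta(X_\theta,p)$ are comparable.

\subsection{The class of regularizable phase functions}

\begin{definition}
We call $\varphi$ \emph{regularizable} if there is a linear map $I_\varphi\colon\SG\to\Sw'(\RR^d)$ which is continuous on each $\SG^{m,\mu}$ and is given by \eqref{eq:osc} for $a\in\Sw(\RR^\ell)$.
\end{definition}

Such a map is unique, by density. For admissible $\varphi$ it is the map of \cite[Theorem 2.7]{cs}. For $R\ge1$ let $E_R=\{X:\jap\xi\ge R\jap x^R\}$.

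\begin{theorem}\label{thm:exist}
The phase $\varphi$ is regularizable if and only if for every $M>0$ there are $N$ and $R$ such that
\begin{equation}\label{eq:exist}
\kappa_N(X,0)\ge M\log\lambda(X,0)\quad\text{for all }X\in E_R .
\end{equation}
\end{theorem}

Each implication rests on a lemma, and both lemmas will be needed again in Section \ref{sec:sing}. We write $|b|_k(X,p)$ for the $C^k(rD)$-norm of $\theta\mapsto b(X_\theta)$.

\begin{lemma}\label{lem:master}
For all $N$ and $M$ there are $k$ and $C$ such that, for $b\in\Sw(\RR^\ell)$ and $p\in\RR^d$,
\[
\Big|\int e^{i\varphi(X)-ip\cdot x}b(X)\,\dd X\Big|\le C\int\big(e^{-\kappa_N(X,p)}+\lambda^{-M}\big)\,\gamma^{\ell/2}\,|b|_k(X,p)\,\dd X .
\]
\end{lemma}

\begin{proof}
Fix $p$. For $X,Y\in\RR^\ell$ define $z\in\RR^\ell$ by $Y=X_{rz}$, and put
\[
W(X,Y)=\frac{\gamma^{\ell/2}\chi_0(z)e^{-\gamma z^2}}{r^\ell\jap x^d\jap\xi^s},\qquad Z(Y)=\int W(X,Y)\,\dd X,
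\]
where $r$ and $\gamma$ are evaluated at $(X,p)$. We claim that $1/Z$ is bounded in $\SG^{0,0}$, uniformly in $p$.

Fix $X^0$, with corresponding values $r^0,\gamma^0$. Write $Y=X^0_\theta$ with $|\theta|\le1/8$, and $X=X^0_{\theta'}$. Since $r\le1/8$, $W(X,Y)\ne0$ implies $|\theta'|\le1/3$. Substituting $\theta'=\theta-r^0\zeta$, we get $z=A\zeta$ and $\gamma=g\gamma^0$, where $A=A(\theta')$ is diagonal and $g=g(\theta')$. On $\frac12D$, the function $g$ and the diagonal entries of $A$ are uniformly bounded with all derivatives, and uniformly bounded from below. Now
\[
Z(X^0_\theta)=(\gamma^0)^{\ell/2}\int g^{\ell/2}\det A\ \chi_0(A\zeta)\,e^{-\gamma^0g|A\zeta|^2}\dd\zeta ,
\]
with $A$ and $g$ evaluated at $\theta-r^0\zeta$. Restricting to $|\zeta|\le c/\sqrt{\gamma^0}$ shows that $Z\gtrsim1$. A $\theta$-derivative of order $j$ of the integrand is bounded by $C(1+\gamma^0|\zeta|^2)^je^{-c\gamma^0|\zeta|^2}$. Hence all $\theta$-derivatives of $Z(X^0_\theta)$ are uniformly bounded, which proves the claim.

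By Fubini's theorem, the integral to be estimated equals
\[
\int\gamma^{\ell/2}\int_De^{iF_{X,p}(rz)-\gamma z^2}\chi_0(z)\,(b/Z)(X_{rz})\,\dd z\,\dd X .
\]
It remains to apply Theorem \ref{thm:local}(1) to the inner integral.
\end{proof}

\begin{lemma}\label{lem:apriori}
If $\varphi$ is regularizable, then for every $\mu$ there are $k$ and $C$ such that, for all $(X,p)$ and all $b\in\Sm_c(\frac14D)$,
\[
\Big|\int e^{iF_{X,p}}b\,\dd\theta\Big|\le C\jap\xi^{-\mu}(\jap x\jap p)^k\|b\|_{C^k}.
\]
\end{lemma}

\begin{proof}
The bilinear form $\jap{I_\varphi(a),f}$ is separately continuous on the product of the Fr\'echet spaces $\SG^{0,\mu}$ and $\Sw(\RR^d)$. It is therefore continuous, and for some $k$
\[
|\jap{I_\varphi(a),f}|\le C\|a\|_{0,\mu,k}\max_{|\alpha|\le k}\sup_{x'}\jap{x'}^k|\partial^\alpha f(x')| .
\]
Take $a(X_\theta)=b(\theta)$ and $f(x')=e^{-ip\cdot x'}\chi_1((x'-x)/\jap x)$, where $\chi_1\in\Sm_c(\RR^d)$ is supported in $|u|\le1/2$ and equals $1$ for $|u|\le1/4$. The left-hand side is $\jap x^d\jap\xi^s|\int e^{iF_{X,p}}b\,\dd\theta|$, and the right-hand side is at most $C\jap\xi^{-\mu}(\jap x\jap p)^k\|b\|_{C^k}$.
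\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Assume the condition, and fix $(m,\mu)$. Choose $M$ such that $\lambda^{-M}\gamma^{\ell/2}\jap x^m\jap\xi^\mu$ is integrable for $p=0$, and then $N$ and $R$ as in \eqref{eq:exist}. Apply Lemma \ref{lem:master} with $p=0$ and $b=af$, where $a\in\Sw(\RR^\ell)$ and $f\in\Sw(\RR^d)$. For any $j\ge0$,
\[
|af|_k(X,0)\le C\|a\|_{m,\mu,k}\,\|f\|\,\jap x^{m-j}\jap\xi^\mu ,
\]
with a Schwartz seminorm $\|f\|$ depending on $j$ and $k$. On $E_R$ we use $e^{-\kappa_N}\le\lambda^{-M}$. Outside $E_R$ we use $\kappa_N\ge0$ and $\jap\xi<R\jap x^R$, and take $j$ large. This gives $|\jap{I_\varphi(a),f}|\le C\|a\|_{m,\mu,k}\|f\|$. As $(m,\mu)$ is arbitrary, $I_\varphi$ extends to $\SG$ by density.

Conversely, let $\varphi$ be regularizable and $M>0$. Apply Lemma \ref{lem:apriori} with $\mu=1+(\nu+1)(M+\ell+2)$, and let $R\ge\max(k,n+1)$. On $E_R$ we have $\jap x^k\le\jap\xi$ and $\lambda(X,0)\le3\jap\xi^{\nu+1}$. So the hypothesis of Corollary \ref{cor:conv} holds uniformly for $X\in E_R$. Increasing $R$ makes $\lambda$ as large as we please, and \eqref{eq:exist} follows.
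\end{proof}

\begin{corollary}\label{cor:exist}
If $\eta(X,0)\ge\jap\xi^{\nu/3+\delta}$ on $E_R$ for some $\delta>0$ and $R$, then $\varphi$ is regularizable. If $\varphi$ is regularizable, then $\eta(X,0)\ge\jap\xi^\delta$ on $E_R$ for some $\delta>0$ and $R$.
\end{corollary}

\begin{proof}
For the first claim, let $R'$ be large and $X\in E_{R'}$. Then $X_\theta\in E_R$ for $|\theta|\le1/2$, and $\lambda(X,0)\le3\jap\xi^{\nu+(n+1)/R'}$. Thus $|\nabla F_{X,0}|\gtrsim\lambda^{1/3+\delta'}$ on $\frac12D$, for some $\delta'>0$. Lemma \ref{lem:third} and Corollary \ref{cor:conv} give the condition of Theorem \ref{thm:exist}. For the second claim, \eqref{eq:exist} with $M=1$ and Lemma \ref{lem:crit} give $1\le r\,\eta(X,0)$ on $E_R$.
\end{proof}

\section{Singularities of tempered oscillatory integrals}\label{sec:sing}

\subsection{Essential stationary points and the global wave front set}

\begin{definition}\label{def:sigma}
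The \emph{set of essential stationary phase} $\Sigma_\varphi\subset\partial(\BB^d\times\BB^d)$ is defined through its complement. A point lies outside $\Sigma_\varphi$ if it has a neighbourhood $U$ in $\BB^d\times\BB^d$ with the following property: for every $M>0$ there are $N$ and $\lambda_0$ such that
\[
\kappa_N(X,p)\ge M\log\lambda(X,p)\quad\text{whenever }(x,p)\in U,\ \xi\in\RR^s,\ \lambda(X,p)\ge\lambda_0 .
\]
\end{definition}

The set $\Sigma_\varphi$ is closed. Its definition involves no amplitudes and no integrals, only the topology of superlevel sets of polynomials formed from the jets of $\varphi$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $\varphi$ be any regularizable phase function. Then
\[
\WF(I_\varphi(a))\subset\Sigma_\varphi\quad\text{for every }a\in\SG .
\]
Moreover, for each $(m,\mu)\in\RR^2$,
\[
\WF(I_\varphi(a))=\Sigma_\varphi
\]
for all $a$ outside a meagre subset of $\SG^{m,\mu}$, and in particular for a dense set of amplitudes.
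\end{theorem}

We first prove a microlocal version. For cut-offs $\chi,\psi$ write $T_{\chi,\psi}a=\psi\,\cF(\chi I_\varphi(a))$.

\begin{proposition}\label{prop:equiv}
Let $\varphi$ be regularizable, $(y,q)\in\partial(\BB^d\times\BB^d)$ and $(m,\mu)\in\RR^2$. The following are equivalent.
\begin{enumerate}
\item $(y,q)\notin\Sigma_\varphi$.
\item There are cut-offs $\chi$ at $y$ and $\psi$ at $q$ such that $T_{\chi,\psi}a\in\Sw$ for all $a\in\SG$.
\item There are cut-offs $\chi$ at $y$ and $\psi$ at $q$ such that $\{a\in\SG^{m,\mu}:T_{\chi,\psi}a\in\Sw\}$ is not meagre in $\SG^{m,\mu}$.
\item There are a neighbourhood $U$ of $(y,q)$ and $\eps>0$ such that, for every $M$ and suitable $k,C$ depending on $M$,
\[
\Big|\int e^{iF_{X,p}}b\,\dd\theta\Big|\le C\lambda(X,p)^{-M}\|b\|_{C^k},\qquad(x,p)\in U,\ \xi\in\RR^s,\ b\in\Sm_c(\eps D).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2). Take $U=U_1\times U_2$ open as in Definition \ref{def:sigma}, and $\chi,\psi$ with cone supports in $U_1,U_2$. For $a\in\Sw(\RR^\ell)$,
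\[
\partial_p^\beta\cF(\chi I_\varphi(a))(p)=\int e^{i\varphi-ip\cdot x}\,b\,\dd X,\qquad b=(-ix)^\beta\chi a .
\]
Given $M$, choose $N$ according to Definition \ref{def:sigma}, and let $p\in\supp\psi$. Since $r\to0$ as $\lambda\to\infty$, for large $\lambda$ the condition $|b|_k(X,p)\ne0$ forces $x\in U_1$. For bounded $\lambda$ we use $\kappa_N\ge0$. Hence $e^{-\kappa_N}\le C\lambda^{-M}$ wherever $|b|_k\ne0$. By Lemma \ref{lem:master}, for any order $(m',\mu')$,
\[
|\partial_p^\beta\cF(\chi I_\varphi(a))(p)|\le C\|a\|_{m',\mu',k}\int\lambda^{-M}\gamma^{\ell/2}\jap x^{m'+|\beta|}\jap\xi^{\mu'}\dd X .
\]
For $M$ large, the last integral is bounded by a constant times any prescribed negative power of $\jap p$. So each Schwartz seminorm of $T_{\chi,\psi}a$ is bounded by a seminorm of $a$ in $\SG^{m',\mu'}$. By density, (2) follows.

(2)$\Rightarrow$(3) is Baire's theorem.

(3)$\Rightarrow$(4). The set $\{(a,f)\in\SG^{m,\mu}\times\Sw:f=T_{\chi,\psi}a\}$ is a closed subspace, because $T_{\chi,\psi}$ is continuous into $\Sw'$. Its projection to $\SG^{m,\mu}$ has non-meagre range. By the open mapping theorem, this projection is surjective and open. So $T_{\chi,\psi}\colon\SG^{m,\mu}\to\Sw$ is continuous.

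Choose an open neighbourhood $U=U_1\times U_2$ of $(y,q)$ and $\eps\le1/4$ such that $\psi=1$ on $U_2$, and $\chi(x+\jap xu)=1$ for $x\in U_1$, $|u|\le\eps$. Let $(x,p)\in U$, $b\in\Sm_c(\eps D)$, and let $j\ge|m|$ be an integer. Define $a$ by $a(X_\theta)=\jap{x+\jap xu}^{-2j}b(\theta)$. Then
\begin{gather*}
(1-\Delta_p)^jT_{\chi,\psi}a(p)=\jap x^d\jap\xi^s\int e^{iF_{X,p}}b\,\dd\theta,\\
\|a\|_{m,\mu,k}\le C\jap x^{-2j-m}\jap\xi^{-\mu}\|b\|_{C^k}.
\end{gather*}
By continuity, for every such $j$ there are $k$ and $C$ with
\[
\Big|\int e^{iF_{X,p}}b\,\dd\theta\Big|\le C(\jap x\jap p)^{-j}\jap\xi^{|\mu|}\|b\|_{C^k}.
\]
Lemma \ref{lem:apriori} bounds the same integral by $C\jap\xi^{-\mu_1}(\jap x\jap p)^{k_1}\|b\|_{C^{k_1}}$, where $\mu_1$ is arbitrary and $k_1$ depends on $\mu_1$. Take the geometric mean of the two bounds, choosing first $\mu_1$ and then $j$ large. This gives (4).

(4)$\Rightarrow$(1) is Corollary \ref{cor:conv}.
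\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inclusion follows from the implication (1)$\Rightarrow$(2) and \eqref{eq:wf}.

For the equality, fix a countable family of cut-offs containing, for every point of $\BB^d$, cut-offs at that point with arbitrarily small cone support. Consider the pairs $(\chi,\psi)$ from this family which are cut-offs at $y$ and $q$ for some $(y,q)\in\Sigma_\varphi$. For each of them, the set $\{a\in\SG^{m,\mu}:T_{\chi,\psi}a\in\Sw\}$ is meagre, by the implication (3)$\Rightarrow$(1). The union of these countably many sets is meagre. If some point of $\Sigma_\varphi$ lies outside $\WF(I_\varphi(a))$, then $a$ belongs to this union, by \eqref{eq:wf}.
\end{proof}

\subsection{Comparison of $\Sigma_\varphi$ with the real stationary points}

\begin{definition}
For $0\le\rho<1$, let $\Lambda^\rho_\varphi$ be the set of $(y,q)\in\partial(\BB^d\times\BB^d)$ for which there is a sequence $(X_j,p_j)$ with
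\[
(x_j,p_j)\to(y,q),\qquad\omega(X_j)\to\infty,\qquad\eta(X_j,p_j)\le\omega(X_j)^{\rho+o(1)} .
\]
\end{definition}

In particular, $\Lambda^0_\varphi$ contains all limit points at infinity of $\{(x,\nabla_x\varphi):\nabla_\xi\varphi=0\}$.

\begin{theorem}\label{thm:geom}
For every regularizable $\varphi$ we have $\Lambda^0_\varphi\subset\Sigma_\varphi\subset\Lambda^{1/3}_\varphi$. If $\varphi$ is admissible, then $\Lambda^\rho_\varphi\subset\SP_\varphi$ for all $\rho<1$.
\end{theorem}

\begin{proof}
Along a sequence defining a point of $\Lambda^0_\varphi$ we have $\lambda\to\infty$, while Lemma \ref{lem:crit} gives $\kappa_N\le\lambda^{-1/N}\omega^{o(1)}\to0$ for each $N$. So the point lies in $\Sigma_\varphi$.

Let $(y,q)\notin\Lambda^{1/3}_\varphi$. There are a neighbourhood $U$ of $(y,q)$, $\delta\in(0,2/3)$ and $R$ such that $\eta\ge\omega^{1/3+\delta}$ whenever $(x,p)\in U$ and $\omega\ge R$. We also have
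\begin{equation}\label{eq:largep}
\eta\ge\jap x|p|-C\omega .
\end{equation}
Shrinking $U$, we make $|x|+|p|$ large on it. Then $\omega\le R$ forces $|p|$ to be large, so by \eqref{eq:largep} the restriction $\omega\ge R$ can be dropped. Put $\lambda'=3\omega+\jap x|p|$. Distinguishing whether or not $\jap x|p|\ge2C\omega$, we get $\eta\gtrsim(\lambda')^{1/3+\delta}$ for $(x,p)\in U$. Hence $|\nabla F_{X,p}|\gtrsim(\lambda')^{1/3+\delta}$ on $2\eps D$, for small $\eps$ and $(x,p)$ in a smaller neighbourhood. The pairs $(F_{X,p},\lambda')$ satisfy \eqref{eq:class}, and $\lambda$ is bounded by a fixed power of $\lambda'$. So Lemma \ref{lem:third} yields condition (4) of Proposition \ref{prop:equiv}, and $(y,q)\notin\Sigma_\varphi$.

For the last claim we recall \cite[Definition 3.1]{cs}. The set $M_\varphi\subset\partial(\BB^d\times\BB^s)$ consists of the points having no neighbourhood on which $\jap\xi|\nabla_\xi\varphi|\gtrsim\omega$. If $(y,q)\notin\SP_\varphi$ and $(y,\vartheta)\in M_\varphi$, then $|\nabla_x\varphi-p|\gtrsim\omega/\jap x+|p|$ near $(y,\vartheta,q)$. Along a sequence defining $(y,q)\in\Lambda^\rho_\varphi$ we have $\eta=o(\omega)$. So a subsequence of $X_j$ converges to a point $(y,\vartheta)\in M_\varphi$, and the last estimate fails along it. Thus $(y,q)\in\SP_\varphi$.
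\end{proof}

\section{Applications}\label{sec:app}

\subsection{Optimality of the exponents}
Let $d=s=1$, $0<\rho\le1/3$, and
\[
\beta_1(t)=\sin^2t,\qquad\beta_2(t)=\exp(-1/\sin^2t),
\]
with $\beta_2=0$ at the zeros of the sine. For $k=1,2$ choose a smooth, even, positive function $g_k$ with
\[
g_k'(\xi)=\beta_k(\log\xi)+\xi^{\rho-1}\quad\text{for }\xi\ge1,
\]
and put $\varphi_k(x,\xi)=x\,g_k(\xi)$. Each $g_k$ is a symbol of order $1$ with $g_k\gtrsim\jap\xi$. So $\varphi_k$ is admissible of order $(1,1)$. Let $z_0=(1,+\infty)\in\RR\times\SSS^0$.

\begin{proposition}\label{prop:sharp}
For both $k=1$ and $k=2$, $z_0\in\Lambda^{\rho'}_{\varphi_k}$ if and only if $\rho'\ge\rho$. However, $z_0\in\Sigma_{\varphi_1}$ and $z_0\notin\Sigma_{\varphi_2}$.
\end{proposition}

Taking $\rho=1/3$ in $\varphi_1$, and $\rho$ small in $\varphi_2$, we see that neither exponent in Theorem \ref{thm:geom} can be improved. Moreover $z_0\in\SP_{\varphi_2}\setminus\Sigma_{\varphi_2}$, so the inclusion in Theorem \ref{thm:main} is strictly stronger than \eqref{eq:cs}, even for admissible phases.

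\begin{proof}
For $x$ near $1$ and large $|\xi|$ we have $\eta\gtrsim|\xi|^\rho$. The reverse inequality holds at $x=1$, $\xi_j=e^{\pi j}$, $p_j=g_k(\xi_j)$. This proves the first claim.

For $\varphi_1$, the local phase at these points is $(1+\sqrt2u)f_j(v)$, where $f_j(v)=g_1(\xi_j+\jap{\xi_j}v)-g_1(\xi_j)$. We have $|f_j(v)|\gtrsim\xi_j|v|^3$ for $|v|\le1/4$, and
\[
f_j(\xi_j^{-1/3}t)\longrightarrow t^3/3+ct,
\]
with $c=1$ if $\rho=1/3$ and $c=0$ otherwise. Let $b_0\in\Sm_c(\RR)$ be non-negative, with small support and $b_0(0)=1$. The function $S(\tau)=\int e^{i(1+\sqrt2u)\tau}b_0(u)\,\dd u$ is rapidly decreasing. By dominated convergence,
\begin{align*}
\xi_j^{1/3}\iint e^{i(1+\sqrt2u)f_j(v)}b_0(u)b_0(v)\,\dd u\,\dd v&\longrightarrow\int S(t^3/3+ct)\,\dd t\\
&=2\pi\int\frac{\mathrm{Ai}\big(c(1+\sqrt2u)^{2/3}\big)}{(1+\sqrt2u)^{1/3}}\,b_0(u)\,\dd u .
\end{align*}
The Airy function is positive on $[0,\infty)$, so the limit is positive. Thus condition (4) of Proposition \ref{prop:equiv} fails at $z_0$.

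For $\varphi_2$ we verify that condition. Let $x$ be near $1$, $\theta$ small and $F=F_{X,p}$. If $|p|\ge C\jap\xi$ with $C$ large, then $|\partial_uF|\gtrsim|p|$ and $F$ is affine in $u$, so we integrate by parts in $u$. Otherwise $\lambda\lesssim\jap\xi^2$, and we may assume that $|\xi|$ is large. For every $j$ we have $|\beta_2^{(j)}|\le C_j\beta_2^{1-\rho/2}$. With $\beta_2$ evaluated at $\log|\xi+\jap\xi v|$, it follows that
\[
|\partial_vF|\gtrsim|\xi|\beta_2+|\xi|^\rho,\qquad|\partial_v^jF|\lesssim|\xi|\beta_2^{1-\rho/2}+|\xi|^\rho\lesssim|\xi|^{\rho/2}|\partial_vF|\quad(j\ge2).
\]
So each integration by parts in $v$ gains a factor $|\xi|^{-\rho/2}$.
\end{proof}

\subsection{Classical and homogeneous phase functions}
A classical symbol $\varphi$ of order $(1,1)$ has principal parts $\varphi^\psi$ and $\varphi^e$, homogeneous of degree $1$ in $\xi$ and in $x$ respectively, see \cite{cs2}. The difference $\varphi-\varphi^\psi$ has order $(1,0)$ for $|\xi|\ge1$, and $\varphi-\varphi^e$ has order $(0,1)$ for $|x|\ge1$. No assumption on second derivatives is made in the next two results.

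\begin{corollary}
If $\varphi$ is classical and admissible of order $(1,1)$, then
\begin{align*}
\Sigma_\varphi\cap(\RR^d\times\SSS^{d-1})&=\{(x,\nabla_x\varphi^\psi(x,\xi)\infty):\xi\ne0,\ \nabla_\xi\varphi^\psi(x,\xi)=0\},\\
\Sigma_\varphi\cap(\SSS^{d-1}\times\RR^d)&=\{(x\infty,\nabla_x\varphi^e(x,\xi)):x\ne0,\ \nabla_\xi\varphi^e(x,\xi)=0\}.
\end{align*}
\end{corollary}

\begin{proof}
Take $(x,\xi)$ as on the right-hand side. Along $(x,t\xi)$, respectively $(tx,\xi)$, with $t\to\infty$ and $p=\nabla_x\varphi$, the function $\eta$ is bounded. In the first case \eqref{eq:adm} also gives $\nabla_x\varphi^\psi(x,\xi)\ne0$. So the right-hand sides lie in $\Lambda^0_\varphi$.

Conversely, along a sequence defining a point of $\Lambda^{1/3}_\varphi$ we have $|\nabla_\xi\varphi|=o(\jap x)$ and $|\nabla_x\varphi-p|=o(\jap\xi)$. By \eqref{eq:adm}, $|p|$ is then comparable to $\jap\xi$. If $x_j$ is bounded, we pass to a subsequence along which $\xi_j/|\xi_j|$ converges. If $p_j$ is bounded, we pass to one along which $\xi_j$ converges. In either case the limit of $(x_j,p_j)$ has the stated form. Now apply Theorem \ref{thm:geom}.
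\end{proof}

\begin{corollary}
Let $V\subset\RR^d$ be open, and let $\phi\in\Sm(V\times(\RR^s\setminus\{0\}))$ be real and positively homogeneous of degree $1$ in $\xi$, with $\dd\phi\ne0$. Then, for every $\mu$, the classical wave front sets satisfy
\[
\bigcup_{a\in S^\mu_{1,0}}\WF_{cl}(I_\phi(a))=\{(x,\nabla_x\phi(x,\xi)):\nabla_\xi\phi(x,\xi)=0\}.
\]
\end{corollary}

\begin{proof}
The inclusion from left to right is in \cite{ho}. Suppose $\nabla_\xi\phi(x_0,\xi_0)=0$. For small $\eps>0$ put $\varphi(x,\xi)=\phi(x_0+\eps x/\jap x,\xi)$, cut off smoothly near $\xi=0$. Then $\varphi\in\SG^{1,1}$, and $\eta(X,0)\gtrsim\jap x^{-2}\jap\xi$ for large $|\xi|$. By Corollary \ref{cor:exist}, $\varphi$ is regularizable. The point $(0,\nabla_x\phi(x_0,\xi_0)\infty)$ lies in $\Lambda^0_\varphi$, hence in $\WF(I_\varphi(a))$ for some $a\in\SG^{0,\mu}$. Localize $a$ near $x=0$ and undo the change of variables, whose differential at $0$ is $\eps$ times the identity.
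\end{proof}

\begin{example}
Let $x=(x',x'')\in\RR^{2s}$. The phase $\varphi=(x'-x'')\cdot\xi$ of pseudodifferential kernels is not admissible, as noted in \cite[Section 4.4]{cs}. It is regularizable by Corollary \ref{cor:exist}, since $\eta(X,0)\ge|\xi|$. If $\eta=o(\omega)$ along a sequence, then $|x'-x''|=o(\jap x)$ and $|p-(\xi,-\xi)|=o(\jap\xi)$. Replacing $x''$ by $x'$ and $p$ by $(\xi,-\xi)$ does not change the limit, and makes $\eta$ vanish. So $\Lambda^0_\varphi=\Lambda^{1/3}_\varphi$, and $\Sigma_\varphi$ is the boundary at infinity of the conormal bundle of the diagonal.
\end{example}

\subsection{The converse of the principle of non-stationary phase}

\begin{corollary}\label{cor:pal}
Let $f$ be a real smooth function on an open set $V\subset\RR^\ell$, with a critical point $\theta_0$, and let $\delta>0$. There is $b\in\Sm_c(V)$, supported arbitrarily close to $\theta_0$, such that
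\[
\limsup_{\lambda\to+\infty}\ \lambda^{\ell+\delta}\Big|\int e^{i\lambda f}b\,\dd\theta\Big|=\infty .
\]
In particular, $\int e^{i\lambda f}b\,\dd\theta$ decays rapidly for every $b\in\Sm_c(V)$ if and only if $f$ has no critical point in $V$.
\end{corollary}

\begin{proof}
After a translation and a dilation, $\theta_0=0$ and $D\subset V$. Suppose that the upper limit is finite for all $b$ supported in $\eps D$. By the Banach--Steinhaus theorem there are $k$ and $C$ with
\[
\Big|\int e^{i\lambda f}b\,\dd\theta\Big|\le C\lambda^{-\ell-\delta}\|b\|_{C^k}
\]
for all such $b$ and all $\lambda\ge3$. By Lemma \ref{lem:crit}, $\kappa_N(\lambda f,\lambda)=0$. Theorem \ref{thm:local}(2) with $N>(\ell+2k)/\delta$ then gives a contradiction for large $\lambda$. The remaining implication in the last statement is the usual principle of non-stationary phase.
\end{proof}

\end{document}
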